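\documentclass[11pt, a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Khat}{\hat{K}}
\newcommand{\Par}{\mathsf{P}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{RHP}{RH Problem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A short proof of the Pearcey and multi-critical limits in the Hermitian matrix model with external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Hermitian matrix model with a quartic potential, a factor $\lvert \det M \rvert^{\alpha}$, and an external source with two opposite eigenvalues. Wang and Xu found the double scaling limits of its correlation kernel at the origin when the limiting density vanishes there like $\lvert x \rvert^{1/3}$ or $\lvert x \rvert^{5/3}$. We give a short, self-contained proof of their theorem for all values of the parameters. After one constant diagonal rescaling, the asymptotic analysis reduces to a single ordinary small norm Riemann-Hilbert problem on explicit contours. We also prove that the model problem defining the limiting kernels is solvable, by means of Birkhoff's factorization theorem.
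\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a random Hermitian matrix of size $2n$ with density proportional to
\begin{equation} \label{eq:model}
  \lvert \det M \rvert^{\alpha} e^{-2n \operatorname{Tr}(V(M) - AM)}, \quad V(x) = \frac{x^4}{4} - t \frac{x^2}{2}, \quad \alpha > -1,
\end{equation}
where $A$ has the eigenvalues $a$ and $-a$, each $n$ times. The eigenvalues of $M$ form a determinantal process \cite{BK04}. Put $W(x) = \lvert x \rvert^{\alpha} e^{-2n(V(x) - ax)}$. As a function of $x$, the correlation kernel $K^{\ext}_{2n}(x, y)$ is the linear combination of $x^k W(x)$ and $x^k W(-x)$, $0 \leq k < n$, determined by
\begin{equation} \label{eq:def_Kext}
  \int_{\R} K^{\ext}_{2n}(x, y) x^k dx = y^k, \quad 0 \leq k < 2n.
\end{equation}

For a Gaussian potential and $\alpha = 0$, a gap in the spectrum closes at a critical value of $a$, and the Pearcey kernel appears \cite{BH98}, \cite{TW06}, \cite{BK07}. The phase diagram for the quartic potential was determined in \cite{BDK11} and \cite{ALT11}. Along the curve $(t, a) = (6c^2 - c^{-2}, c^{-1} - 2c^3)$, $0 < c < 3^{-1/4}$, the limiting density behaves like $\lvert x \rvert^{1/3}$ at the origin. At the endpoint $c = 3^{-1/4}$ it behaves like $\lvert x \rvert^{5/3}$. Wang and Xu \cite{WX} obtained the limiting kernels in both cases and related them to the Boussinesq hierarchy. Our purpose is to give a simpler proof of their limit theorem.

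The theorem also covers a family of kernels of Muttalib-Borodin type. For $\gamma \in [-1, 1]$, let $w = (1_{x \geq 0} + \gamma 1_{x < 0}) W$. If the moment matrix $(\int x^{j + 2k} w \, dx)_{j, k = 0}^{n - 1}$ is invertible, there is a unique polynomial $P_y$ of degree less than $n$ such that
\begin{equation} \label{eq:def_Py}
  \int_{\R} P_y(x) x^{2k} w(x) dx = y^{2k}, \quad 0 \leq k < n,
\end{equation}
and we set
\begin{equation}
  \Khat^{W, \gamma}_n(x, y) = P_y(x) w(x) + P_y(-x) w(-x).
\end{equation}
This is the kernel of \cite{WX}, because the sum $\sum_{k < n} h_k^{-1} p_k(x) q_k(y^2)$ of biorthogonal polynomials used there satisfies \eqref{eq:def_Py}. The invertibility of the moment matrix for large $n$ will come out of the proof.

\subsection{Statement of main results}

Rows and columns of $3 \times 3$ matrices are numbered $0, 1, 2$, and $E_{jk}$ are the matrix units. Powers and logarithms take their principal values unless stated otherwise.

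Let $\Phi$ be the solution of the Riemann-Hilbert (RH) problem \ref{RHP:model} below, which depends on parameters $(\gamma, \alpha, \rho, \sigma, \tau)$. Let $\tilde{\Phi}$ be the analytic continuation of $\xi^{\alpha/3 - 1/2} \Phi(\xi)$ from the sector $\pi/4 < \arg \xi < 3\pi/4$ to $\lvert \arg \xi \rvert < \pi$. The limiting kernel is
\begin{equation} \label{eq:limit_kernel}
  K^{(\gamma, \alpha, \rho, \sigma, \tau)}(\xi, \eta) = \frac{e^{2\alpha\pi i/3}}{2\pi i (\xi - \eta)} \left( \tilde{\Phi}(\eta)^{-1} \tilde{\Phi}(\xi) \right)_{01}, \quad \xi, \eta > 0.
\end{equation}

\begin{thm}[Wang and Xu {\cite[Theorem 1]{WX}}] \label{thm:main}
  Fix $\alpha > -1$, $\gamma \in [-1, 1]$ and $\sigma, \tau \in \R$. Let
  \begin{equation} \label{eq:t_a}
    t = 6c^2 - \frac{1}{c^2} - \frac{\delta}{2c^2}, \quad a = -2c^3 + \frac{1}{c} + \frac{\delta}{c},
  \end{equation}
  and consider either of the following regimes.
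  \begin{enumerate}
  \item (Pearcey regime) $c \in (0, 3^{-1/4})$ is fixed, and
    \begin{equation*}
      \delta = \frac{4}{3} \sqrt{\frac{1 - 3c^4}{2n}} \, \tau, \quad d_n = \left( 2c^{-4/3}(1 - 3c^4) n \right)^{-3/4}, \quad \nu_n = 0, \quad \star = (0, \tfrac{3}{4}, \tau).
    \end{equation*}
  \item (Multi-critical regime) $c = 3^{-1/4}(1 - \sigma n^{-1/2})^{1/4}$, and
    \begin{equation*}
      \delta = \tfrac{2}{3} n^{-3/4} \tau, \quad d_n = (3^{2/3} n)^{-3/8}, \quad \nu_n = \tfrac{2}{3} n^{1/4}, \quad \star = (-\tfrac{1}{4}, \tfrac{3}{2} \sigma, \tau).
    \end{equation*}
  \end{enumerate}
  Then, uniformly for $\xi, \eta$ in compact subsets of $\R \setminus \{ 0 \}$,
  \begin{align}
    \lim_{n \to \infty} d_n e^{\nu_n(\eta^2 - \xi^2)} \Khat^{W, \gamma}_n(d_n \xi, d_n \eta) = {}& 2 \lvert \xi \rvert K^{(\gamma, \alpha, \star)}(\xi^2, \eta^2), \label{eq:main_1} \\
    \lim_{n \to \infty} d_n e^{\nu_n(\eta^2 - \xi^2)} K^{\ext}_{2n}(d_n \xi, d_n \eta) = {}& \sgn(\xi) \left( \xi K^{(1, \alpha, \star)}(\xi^2, \eta^2) + \eta K^{(-1, \alpha + 1, \star)}(\xi^2, \eta^2) \right). \label{eq:main_2}
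  \end{align}
\end{thm}

The proof gives the error bounds $\bigO(n^{-1/4})$ in the Pearcey regime and $\bigO(n^{-1/12})$ in the multi-critical regime.

\begin{rmk}
  In \cite{WX} both limits are printed without the factor $\sgn(\xi)$. The factor is needed for $\xi < 0$, since $\Khat^{W, \gamma}_n$ is even in each variable and $K^{\ext}_{2n}(-x, -y) = K^{\ext}_{2n}(x, y)$.
\end{rmk}

\subsection{Model Riemann-Hilbert problem}

Let $\omega = e^{2\pi i/3}$, $\beta = (\alpha - 1)/2$ and $\theta(\mu) = \rho \mu^4 + \sigma \mu^2 + \tau \mu$. For $\xi \in \C_{\pm}$, label the cube roots of $\xi$ as $\mu_0 = \omega^{\pm 1} \xi^{1/3}$, $\mu_1 = \omega^{\mp 1} \xi^{1/3}$, $\mu_2 = \xi^{1/3}$, and put
\begin{equation}
  \Omega(\xi) =
  \begin{pmatrix}
    1 & 1 & 1 \\ \mu_0 & \mu_1 & \mu_2 \\ \mu_0^2 & \mu_1^2 & \mu_2^2
  \end{pmatrix},
  \quad \Theta(\xi) = \diag(\theta(\mu_0), \theta(\mu_1), \theta(\mu_2)).
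\end{equation}
For $\nu > -1$, let $\ell_{\nu}(\xi) = i (-\xi)^{\nu}/(2 \sin \pi\nu)$ if $\nu \notin \mathbb{Z}$, and $\ell_{\nu}(\xi) = i \xi^{\nu} \log(-\xi)/(2\pi)$ if $\nu \in \mathbb{Z}$. In both cases $\ell_{\nu, +} - \ell_{\nu, -} = \xi^{\nu}$ on $\R_+$. Define
\begin{equation}
  F(\xi) =
  \begin{pmatrix}
    1 & 0 & 0 \\
    (1 - \gamma) \ell_{\alpha/2}(\xi) & (1 - \gamma) \xi^{1/2} & -\xi^{1/2} \\
    (1 + \gamma) \ell_{\beta}(\xi) & 1 + \gamma & 1
  \end{pmatrix},
  \quad D(\xi) = \xi^{\alpha/6} \diag(\xi^{-\beta}, 1, 1),
\end{equation}
and let $C$ be equal to $C_{\pm} = \diag(\pm e^{\pm \alpha\pi i/3}, e^{\mp \alpha\pi i/3}, 1)$ in $\C_{\pm}$.

\begin{RHP} \label{RHP:model}
  The $3 \times 3$ matrix $\Phi$ is analytic off the six rays $\R_+$, $\R_-$, $\arg \xi = \pm\pi/4$, $\arg \xi = \pm 3\pi/4$, which point away from $0$, and has continuous boundary values on them.
  \begin{enumerate}
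  \item \label{enu:jump} $\Phi_+ = \Phi_- J_{\Phi}$, where
    \begin{equation}
      J_{\Phi} =
      \begin{cases}
        I \pm e^{\mp 2\alpha\pi i/3} E_{01}, & \arg \xi = \pm \pi/4, \\
        I \mp \gamma e^{\mp \alpha\pi i/3} E_{21}, & \arg \xi = \pm 3\pi/4, \\
        E_{01} + E_{10} + E_{22}, & \xi \in \R_+, \\
        E_{00} + E_{12} + E_{21}, & \xi \in \R_-.
      \end{cases}
    \end{equation}
  \item $\Phi(\xi) = (I + \bigO(\xi^{-1})) \Omega(\xi) e^{-\Theta(\xi)}$ as $\xi \to \infty$.
  \item \label{enu:origin} The restriction of $\Phi (FDC)^{-1}$ to the sector $\pi/4 < \arg \xi < 3\pi/4$ extends analytically to a neighbourhood of $0$.
  \end{enumerate}
\end{RHP}

This is \cite[RH problem 1]{WX}. Our $\Omega$ is $\Upsilon \Omega_{\pm}$ there. The condition at $0$ is stated there with a matrix $\diag(\xi^{1/2 - \alpha/3}, \xi^{1/2 + \alpha/6}, \xi^{\alpha/6}) E$ in place of $FDC$. For $\alpha \notin \mathbb{Z}$ that matrix equals $\diag(e^{-\alpha\pi i/3}, e^{\alpha\pi i/3}, e^{\alpha\pi i/3}) FDC$ in the sector, because $\ell_{\nu} = \xi^{\nu}/(1 - e^{2\pi i\nu})$ in $\C_+$. For $\alpha \in \mathbb{Z}$ a polynomial multiple of row $0$ is also added to another row. So the two conditions agree.

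\begin{thm} \label{thm:solvable}
  Let $\alpha > -1$, $\gamma \in [-1, 1]$ and $\sigma, \tau \in \R$. If $\rho < 0$, or if $\rho = 0$ and $\sigma > 0$, then RH problem \ref{RHP:model} has exactly one solution.
\end{thm}

This corresponds to \cite[Theorem 2]{WX}, where the first condition is printed as $\rho > 0$. Theorem \ref{thm:main} needs $\rho < 0$, and this is the sign for which the jumps decay. Indeed, let $m = \deg \theta \in \{ 2, 4 \}$, let $3\vartheta \in [0, \pi/2]$ be the angle between $\xi$ and the real axis, and take $j = 0$ in the right half-plane and $j = 2$ in the left one. Under the hypotheses of Theorem \ref{thm:solvable}, for large $\lvert \xi \rvert$,
\begin{equation} \label{eq:theta_ineq}
  \Re(\theta(\mu_1) - \theta(\mu_j)) = \sqrt{3} \left( \rho \lvert \xi \rvert^{\frac{4}{3}} \sin 4\vartheta - \sigma \lvert \xi \rvert^{\frac{2}{3}} \sin 2\vartheta + (1 - j) \tau \lvert \xi \rvert^{\frac{1}{3}} \sin \vartheta \right) \leq -c_0 \vartheta \lvert \xi \rvert^{\frac{m}{3}}.
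\end{equation}
Here and below, $c_0$ and $C_0$ denote positive constants that may change from line to line.

\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{WX}; the Pearcey regime with $\gamma = 0$ is also covered by \cite{WX_MB}. That proof analyses vector RH problems for three consecutive biorthogonal polynomials. It leads to three scalar RH problems with shifts, whose small norm theory is taken from \cite[Section 3.7]{WZ}. The solutions are assembled into a matrix and inserted in a Christoffel-Darboux formula, which rests on a study of multiple orthogonal polynomials and a Markov system. The model problem is solved by Fredholm theory and a vanishing lemma that uses Carlson's theorem. We shorten the argument in four places.

\paragraph{Matching.}
In $3 \times 3$ problems the global parametrix is badly conditioned on a small circle $\lvert \zeta \rvert = r^3$ around a triple branch point. The shifted problems of \cite{WZ} and the double matching of \cite{KM19}, \cite{Molag} are two ways around this. We multiply the whole parametrix by $\diag(1, r^{-1}, r^{-2})$. This makes it well conditioned on the circle, and increases the error at the soft edge from $n^{-1}$ to $r^{-2} n^{-1}$. Diagonal rescaling is a familiar device. The observation is that it suffices here, because in both regimes one can take $r \gg n^{-1/2}$.

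\paragraph{The kernel.}
We verify \eqref{eq:def_Py} by one residue computation. No theory of biorthogonal or multiple orthogonal polynomials is needed.

\paragraph{The contours.}
The algebraic identity \eqref{eq:key} gives all global inequalities, with two sectors as lenses.

\paragraph{Solvability.}
If the model problem has no solution, Birkhoff's theorem produces a decaying row with a \emph{nonzero} leading coefficient. This replaces both the Fredholm theory and Carlson's theorem.

\medskip

Several ingredients are borrowed. The framework is the Deift-Zhou method \cite{DZ93}, \cite{Deift}, with a shrinking disc as in \cite{BK07}, and a $3 \times 3$ problem with lenses on both half-lines as in \cite{KMW11}. Our curve, phase function and global parametrix are those of \cite{WX}, which build on \cite{CR14} and \cite{WZ}, written in another coordinate. In the vanishing lemma, the idea of integrating a product of three components divided by its real zeros, and the case distinction at the origin, are from \cite[Section 6]{WX}. For Birkhoff factorization in inverse monodromy problems, see \cite{BIK}. No result of \cite{WX}, \cite{WX_MB} or \cite{WZ} is assumed.

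\subsection{Organization of the paper}

Section \ref{sec:RH} expresses the kernels through an RH problem, which is solved for large $n$ in Section \ref{sec:asy}. Theorem \ref{thm:main} follows in Section \ref{sec:main}. Theorem \ref{thm:solvable} is proved in Section \ref{sec:solvable}, independently of Sections \ref{sec:asy} and \ref{sec:main}. The appendices record the Airy parametrix and the small norm theorem.

\section{Riemann-Hilbert problems} \label{sec:RH}

\subsection{An explicit solution of the jump conditions}

Write $z = \zeta^{1/2}$. For an entire row vector $h = (h_0, h_1, h_2)$, put $p(z) = h_2(z^2) + z h_1(z^2)$. Then $hF = (Q, f, g)$, where
\begin{equation} \label{eq:row}
  Q = h_0 + (1 - \gamma) h_1 \ell_{\alpha/2} + (1 + \gamma) h_2 \ell_{\beta}, \quad f(\zeta) = p(z) + \gamma p(-z), \quad g(\zeta) = p(-z).
\end{equation}
The function $Q$ is analytic off $[0, \infty)$, and
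\begin{equation} \label{eq:Q}
  Q_+ - Q_- = \zeta^{\beta} f \quad \text{on } \R_+, \qquad Q = \bigO \left( (1 + \lvert \zeta \rvert^{\beta}) \log \lvert \zeta \rvert \right) \quad \text{as } \zeta \to 0.
\end{equation}

For $b \in (0, \infty]$, call $\{ \lvert \zeta \rvert < b, \ \lvert \arg \zeta \rvert < \pi/4 \}$ the right lens and $\{ \lvert \arg(-\zeta) \rvert < \pi/4 \}$ the left lens. Define
\begin{equation}
  B_b = F D L_b C, \quad L_b =
  \begin{cases}
    I \mp E_{01}, & \text{in the right lens, } \zeta \in \C_{\pm}, \\
    I - \gamma E_{21}, & \text{in the left lens}, \\
    I, & \text{elsewhere}.
  \end{cases}
\end{equation}
Directly from the definitions,
\begin{equation} \label{eq:B_props}
  \lvert \det B_b(\zeta) \rvert = 2 \lvert \zeta \rvert, \quad \overline{B_b(\bar{\zeta})} = \diag(-1, 1, 1) B_b(\zeta).
\end{equation}

\begin{lemma} \label{lem:B}
  The matrix $B_{\infty}$ has the jumps $J_{\Phi}$. Hence Items \ref{enu:jump} and \ref{enu:origin} of RH problem \ref{RHP:model} hold if and only if $\Phi B_{\infty}^{-1}$ is entire. In that case $\Phi(s\zeta) B_{\infty}(\zeta)^{-1}$ is entire for every $s > 0$.
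\end{lemma}

\begin{proof}
  On the four non-real rays the jump is $C^{-1} L_{\infty, -}^{-1} L_{\infty, +} C = J_{\Phi}$. On $\R_+$, the matrix $FD$ has the jump $I + E_{10}$ by \eqref{eq:Q}, and
  \begin{equation} \label{eq:factor}
    (I - E_{01})(I + E_{10})(I - E_{01}) = E_{10} - E_{01} + E_{22} = C_- J_{\Phi} C_+^{-1}.
  \end{equation}
  In the left lens,
  \begin{equation} \label{eq:left_lens}
    h B_{\infty} = \left( i (-\zeta)^{1/2 - \alpha/3} Q, \ e^{\mp \alpha\pi i/3} \zeta^{\alpha/6} p(z), \ \zeta^{\alpha/6} p(-z) \right), \quad \zeta \in \C_{\pm}.
  \end{equation}
  Across $\R_-$ the first entry is analytic and the other two are exchanged. Finally, $\zeta \mapsto s\zeta$ multiplies each row of $FD$ by a constant, and adds a polynomial multiple of row $0$ to a row that contains a logarithm. So $B_{\infty}(s\zeta) B_{\infty}(\zeta)^{-1}$ is a polynomial.
\end{proof}

\subsection{An RH problem for $\Khat^{W, \gamma}_n$}

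From now on $b = 27/4$ and $a, c > 0$. We use the variables $x = cz$ and $\zeta = z^2$, and write
\begin{equation}
  W(cz) = c^{\alpha} \lvert z \rvert^{\alpha} e^{n(v(z) - U(z^2))}, \quad U(\zeta) = \frac{c^4}{2} \zeta^2 + \left( \frac{1}{3} - tc^2 \right) \zeta, \quad v(z) = 2acz + \frac{z^2}{3}.
\end{equation}

\begin{RHP} \label{RHP:S}
  Find a $3 \times 3$ matrix $S$ such that $H = S B_b^{-1}$ is entire and, as $\zeta \to \infty$ with $n$ fixed,
  \begin{equation} \label{eq:S_infty}
    S(\zeta) D(\zeta)^{-1} = \bigO(1) \diag \left( \zeta^{-n} e^{nU(\zeta)}, \ z^{n + 1} e^{nv(z)}, \ z^{n + 1} e^{nv(-z)} \right).
  \end{equation}
\end{RHP}

No normalization is imposed. We form $\tilde{S}$ from $S$ in the same way as $\tilde{\Phi}$ from $\Phi$.

\begin{prop} \label{prop:kernel}
  Let $S$ solve RH problem \ref{RHP:S}, with $\det H \not\equiv 0$. Then the moment matrix is invertible. For $z, z_0 > 0$, $\zeta = z^2$ and $\zeta_0 = z_0^2$ with $\det H(\zeta_0) \neq 0$,
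  \begin{equation} \label{eq:kernel_S}
    c \Khat^{W, \gamma}_n(cz, cz_0) = 2z \, e^{n(U(\zeta_0) - U(\zeta))} \frac{e^{2\alpha\pi i/3}}{2\pi i(\zeta - \zeta_0)} \left( \tilde{S}(\zeta_0)^{-1} \tilde{S}(\zeta) \right)_{01}.
  \end{equation}
\end{prop}

\begin{proof}
  Let $Y = HF$. For $\lvert \zeta \rvert > b$, it differs from $SD^{-1}C^{-1}$ at most by a multiple of column $2$ added to column $1$. Since $\Re v(-z) \leq \Re v(z)$, it obeys the bound \eqref{eq:S_infty}.

  First take $\zeta_0 \in \C_+$ with $\det H(\zeta_0) \neq 0$, and apply \eqref{eq:row} to $h = (1, 0, 0) Y(\zeta_0)^{-1} H$. At $\zeta_0$ we have $(Q, f, g) = (1, 0, 0)$, so $p(\pm z_0) = 0$. Therefore
  \begin{equation*}
    P(z) = \frac{e^{-nv(z)} p(z)}{z^2 - \zeta_0}
  \end{equation*}
  is entire. The bounds on $p(z) = f - \gamma g$ and $p(-z) = g$ for $\Re z \geq 0$ show that $P$ is a polynomial of degree less than $n$.

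  For $0 \leq k < n$, the function $\zeta^k e^{-nU} Q/(\zeta - \zeta_0)$ is $\bigO(\zeta^{-2})$ at infinity. The residue theorem in $\C \setminus [0, \infty)$ and \eqref{eq:Q} give
  \begin{equation*}
    2\pi i \, \zeta_0^k e^{-nU(\zeta_0)} = \int_0^{\infty} \frac{\zeta^{k + \beta} e^{-nU(\zeta)} f(\zeta)}{\zeta - \zeta_0} d\zeta = 2 c^{-\alpha} \int_{\R} P(z) z^{2k} w(cz) dz.
  \end{equation*}
  The vectors $(\zeta_0^k)_{k < n}$ span $\C^n$ as $\zeta_0$ varies, so the moment matrix is invertible. Comparison with \eqref{eq:def_Py} gives $c P_{cz_0}(cz) = c^{-\alpha} e^{nU(\zeta_0)} P(z)/(\pi i)$, and hence
  \begin{equation*}
    c \Khat^{W, \gamma}_n(cz, cz_0) = e^{n(U(\zeta_0) - U(\zeta))} \frac{z^{\alpha} f(\zeta)}{\pi i (\zeta - \zeta_0)}.
  \end{equation*}
  This is \eqref{eq:kernel_S}, because $\tilde{S} = Y \diag(1, \zeta^{\beta}, \zeta^{\beta}) C_+$ in $\C_+$. Now let $\zeta_0$ tend to $\R_+$.
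\end{proof}

\subsection{Relation to the model with external source}

Suppose that the moment matrices for $(W, 1)$ and $(\lvert x \rvert W, -1)$ are invertible. Then, as observed in \cite{WX},
\begin{equation} \label{eq:ext}
  K^{\ext}_{2n}(x, y) = \frac{1}{2} \Khat^{W, 1}_n(x, y) + \frac{y}{2x} \Khat^{\lvert x \rvert W, -1}_n(x, y).
\end{equation}
To see this, note that the two weights $w$ are $W(x)$ and $xW(x)$. So both terms lie in the span of $x^k W(\pm x)$, $k < n$. The first term is even in $x$ and satisfies \eqref{eq:def_Kext} for even $k$. The second is odd in $x$ and satisfies \eqref{eq:def_Kext} for odd $k$.

\section{Asymptotic analysis with quartic weight function} \label{sec:asy}

Put $\kappa = 1 - 3c^4$. By \eqref{eq:t_a},
\begin{equation} \label{eq:ac}
  ac = 1 - 2c^4 + \delta, \quad tc^2 = 1 - 2\kappa - \delta/2.
\end{equation}
In both regimes $(\kappa, \delta) \to (\kappa_0, 0)$ with $0 \leq \kappa_0 < 1$, so $c$ and $ac$ have positive limits. Define $\varepsilon$ by $d_n = c \varepsilon^{3/2}$, that is,
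\begin{equation}
  \varepsilon = (2\kappa n)^{-1/2} \quad \text{(Pearcey)}, \qquad \varepsilon = n^{-1/4} (1 - \kappa)^{-1/6} \quad \text{(multi-critical)}.
\end{equation}
We take $\Phi$ and $\theta$ with the parameters $\star$, so that $m = 2$ and $m = 4$, respectively. Then $\varepsilon \asymp n^{-1/m}$, and in particular $n\varepsilon^2 \geq c_0$. Throughout, $n$ is large.

\subsection{The phase function}

Consider the curve
\begin{equation}
  \zeta = \frac{u^3}{u - 1}, \quad \text{that is,} \quad u^3 - \zeta u + \zeta = 0.
\end{equation}
Its finite branch points are $\zeta = 0$ (at $u = 0$) and $\zeta = b$ (at $u = 3/2$). In $\C_{\pm}$ we label the roots so that $u_j(\zeta) = -\mu_j(\zeta)(1 + \bigO(\zeta^{1/3}))$ as $\zeta \to 0$. No root is real when $\zeta$ is not real. So for $\zeta \in \C_+$ we have $u_1 \in \C_+$ and $u_0, u_2 \in \C_-$. The graph of $u^3/(u - 1)$ then gives the boundary values:
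\begin{equation} \label{eq:roots}
  \begin{aligned}
    & \zeta < 0: && 0 < u_0 < 1, \quad u_2 = \bar{u}_1, \\
    & 0 < \zeta < b: && u_2 < 0, \quad u_0 = \bar{u}_1, \\
    & \zeta > b: && u_2 < -3, \quad 1 < u_0 < 3/2 < u_1.
  \end{aligned}
\end{equation}
At infinity, $u_0 = 1 + \zeta^{-1} + \bigO(\zeta^{-2})$, $u_1 = z + \bigO(1)$ and $u_2 = -z + \bigO(1)$.

Define
\begin{equation}
  \Lambda(u) = \log(1 - u) + 2acu + \frac{2\kappa + \delta}{2(u - 1)} + \frac{c^4}{2(u - 1)^2} + \frac{u^3}{3(u - 1)} + \text{const}, \quad \Lambda(0) = 0,
\end{equation}
and put $\Lambda_j(\zeta) = \Lambda(u_j(\zeta))$ and $\mathbf{\Lambda} = \diag(\Lambda_0, \Lambda_1, \Lambda_2)$. The branch of the logarithm does not affect $e^{n\Lambda}$, $\Re \Lambda$ or $\Lambda'$. We need three computations.

\paragraph{At infinity.}
With $s = u - 1$ we have $\zeta = s^{-1} + 3 + 3s + s^2$. By \eqref{eq:ac}, $U - \zeta/3 = c^4/(2s^2) + (2\kappa + \delta)/(2s) + \bigO(1)$ as $s \to 0$. Hence, uniformly in $n$,
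\begin{equation} \label{eq:Lambda_infty}
  \Lambda_0 = U(\zeta) - \log \zeta + \bigO(1), \quad \Lambda_1 = v(z) + \log z + \bigO(1), \quad \Lambda_2 = v(-z) + \log z + \bigO(1).
\end{equation}

\paragraph{At the origin.}
Taylor expansion gives
\begin{equation*}
  \Lambda(u) = \tfrac{3}{2} \delta u - \tfrac{3}{2} \kappa u^2 + \tfrac{1}{4} u^4 + \bigO(\lvert \delta u^2 \rvert + \lvert \kappa u^3 \rvert + \lvert u^5 \rvert).
\end{equation*}
In the Pearcey regime, $n\delta\varepsilon = 2\tau/3$ and $n\kappa\varepsilon^2 = 1/2$. In the multi-critical regime, $(n\delta\varepsilon, n\kappa\varepsilon^2, n\varepsilon^4) = (2\tau/3, \sigma, 1) + \bigO(\varepsilon^2)$. So in both regimes, for a small fixed $r_0 > 0$,
\begin{equation} \label{eq:Lambda_0}
  n \mathbf{\Lambda}(\zeta) = -\Theta(\xi) + \bigO \left( \lvert \zeta \rvert^{1/3} \lvert \xi \rvert^{m/3} \right), \quad \zeta = \varepsilon^3 \xi, \quad \varepsilon^3 \leq \lvert \zeta \rvert \leq r_0.
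\end{equation}

\paragraph{The derivative.}
By \eqref{eq:ac},
\begin{equation*}
  \frac{d}{ds} \left( \Lambda - \frac{\zeta}{3} \right) = \frac{2s - 1}{s} \left( ac + \frac{1 + ac}{2s} + \frac{c^4}{s^2} \right), \quad \frac{1}{\zeta} \frac{d\zeta}{ds} = \frac{2s - 1}{s(s + 1)}.
\end{equation*}
Thus $\zeta \, d\Lambda/d\zeta = \zeta/3 + acs + (1 + \delta/2) s^{-1} + c^4 s^{-2} + \text{const}$. The numbers $s_j = u_j - 1$ have sum $-3$ and product $-1$. For $\{ i, j, k \} = \{ 0, 1, 2 \}$, the divided differences of $s^{-1}$ and $s^{-2}$ at $s_i, s_j$ are therefore $s_k$ and $(3 + s_k) s_k^2$. This gives
\begin{equation} \label{eq:key}
  \zeta \frac{d}{d\zeta} (\Lambda_i - \Lambda_j) = (u_i - u_j) \chi(u_k), \quad \chi(u) = c^4 u^3 + \kappa u + \frac{\delta}{2}(1 + u).
\end{equation}

\begin{lemma} \label{lem:signs}
  Let $\delta = 0$ and $0 \leq \kappa < 1$. Then, for $\zeta \neq 0$,
  \begin{enumerate}
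  \item[(a)] $\Re(\Lambda_1 - \Lambda_0) < 0$ if $\zeta > b$;
  \item[(b)] $\Re(\Lambda_0 - \Lambda_1) < 0$ if $\lvert \zeta \rvert \leq b$ and $0 < \lvert \arg \zeta \rvert \leq \pi/4$;
  \item[(c)] $\Re(\Lambda_2 - \Lambda_1) < 0$ if $3\pi/4 \leq \lvert \arg \zeta \rvert < \pi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The real part vanishes at $b$, and $(u_1 - u_0) \chi(u_2) < 0$ by \eqref{eq:roots}.

  For (b) and (c), we may assume by symmetry that $\phi = \arg \zeta > 0$. We use the identity $(u_i - u_j)^2 = 4\zeta - 3u_k^2$, and \eqref{eq:key} in the form $\partial_{\phi} \Re(\Lambda_i - \Lambda_j) = -\Im[(u_i - u_j) \chi(u_k)]$.

  (b) Let $y = -u_2 \in \C_+$. From $\zeta = y^3/(1 + y)$ we get $\phi = 3 \arg y - \arg(1 + y) > 2 \arg y$, so $0 < \arg y < \pi/8$. The number $(y - 3)/(y + 1)$ lies in $\C_+$, and
  \begin{equation*}
    (u_0 - u_1) \chi(u_2) = (c^4 y^4 + \kappa y^2) \left( \frac{y - 3}{y + 1} \right)^{1/2},
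  \end{equation*}
  where the sign of the root is checked as $\zeta \to 0$. Both factors have argument in $(0, \pi/2)$. So $\Re(\Lambda_0 - \Lambda_1)$ decreases strictly in $\phi$. It vanishes at $\phi = 0$ by \eqref{eq:roots}.

  (c) Here $\phi - \pi = 3 \arg u_0 - \arg(1 - u_0) < 3 \arg u_0$. So $\arg u_0 \in (-\pi/12, 0)$ and $\arg \chi(u_0) \in (-\pi/4, 0)$. Also $\arg(4\zeta - 3u_0^2) \in [3\pi/4, \pi)$ and $u_1 - u_2 \in \C_+$, so $\arg(u_1 - u_2) \in [3\pi/8, \pi/2)$. Thus $(u_1 - u_2) \chi(u_0) \in \C_+$, and $\Re(\Lambda_2 - \Lambda_1)$ increases strictly in $\phi$. It vanishes at $\phi = \pi$ by \eqref{eq:roots}.
\end{proof}

\subsection{Global and local parametrices}

\paragraph{Global parametrix.}
Let $N$ be the $n$-independent matrix with entries
\begin{equation}
  N_{kj} = (-u_j)^k (1 - u_j)^{\alpha/3 - 1/2} (1 - 2u_j/3)^{-1/2},
\end{equation}
and put $\Par^{(\infty)} = N e^{n\mathbf{\Lambda}}$. Across $\R_-$ and $(0, b)$ the roots are permuted and avoid the cut $[1, \infty)$. So $N$ and $\Par^{(\infty)}$ have the jump $J_{\Phi}$ there, as does $B_b$. On $(b, \infty)$, \eqref{eq:roots} shows that $N$ has the jump $\diag(-e^{2\alpha\pi i/3}, e^{-2\alpha\pi i/3}, 1) = C_-^{-1} C_+$. So $NC^{-1}$ is analytic across $(b, \infty)$.

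We have $\prod (1 - u_j) = 1$ and $\prod (1 - 2u_j/3) = 1 - \zeta/b$, and the discriminant of the cubic is $4\zeta^2(\zeta - b)$. Together with the behaviour of $u_j$ at $0$ and $\infty$, this gives
\begin{equation} \label{eq:N}
  \begin{gathered}
    \lvert \det N \rvert = 3\sqrt{3} \lvert \zeta \rvert, \qquad N = \Omega(\zeta)(I + \bigO(\zeta^{1/3})) \quad (\zeta \to 0), \\
    ND^{-1} = \bigO(1) \diag(1, z, z) \quad (\zeta \to \infty).
  \end{gathered}
\end{equation}
By \eqref{eq:Lambda_infty}, $\Par^{(\infty)}$ satisfies \eqref{eq:S_infty}.

\paragraph{Local parametrix at $b$.}
Use a branch of $\Lambda$ that is analytic at $u = 3/2$. Then
\begin{equation*}
  \Xi = \diag \left( \tfrac{1}{2}(\Lambda_0 + \Lambda_1), \tfrac{1}{2}(\Lambda_0 + \Lambda_1), \Lambda_2 \right)
\end{equation*}
is analytic at $b$, and $\Lambda_0 - \Lambda_1$ is odd in $(\zeta - b)^{1/2}$. Since $\chi(-3) \to 6\kappa_0 - 9 < 0$, \eqref{eq:key} gives $\Lambda_0 - \Lambda_1 = \frac{4}{3} f_b^{3/2}$. Here $f_b$ is conformal in a small fixed disc $\mathcal{D}_b$ centred at $b$ and real on $\R$, with $f_b(b) = 0$ and $f_b'(b) \geq c_0$, and it converges as $n \to \infty$. If the disc is small enough, $f_b$ maps the lens boundary $\lvert \zeta \rvert = b$ into the sectors $5\pi/12 \leq \lvert \arg \rvert \leq 2\pi/3$. With $\Psi$ and $\Psi_{\infty}$ from Appendix \ref{app:Airy}, put
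\begin{equation}
  \Par^{(b)} = \mathcal{E} \, \Psi(n^{2/3} f_b) e^{n\Xi} L_b C, \quad \mathcal{E} = N C^{-1} \Psi_{\infty}(n^{2/3} f_b)^{-1}.
\end{equation}
By \eqref{eq:factor}, $\mathcal{E}$ has no jump. It is $\bigO(\lvert \zeta - b \rvert^{-1/2})$, hence analytic. Both $\Psi(n^{2/3} f_b) e^{n\Xi}$ and $FD$ have the jump $I + E_{10}$, so $\Par^{(b)} B_b^{-1}$ is analytic in $\mathcal{D}_b$. By \eqref{eq:Airy},
\begin{equation} \label{eq:match_b}
  \Par^{(b)} = N (I + \bigO(n^{-1})) e^{n\mathbf{\Lambda}} \quad \text{on } \partial \mathcal{D}_b.
\end{equation}

\paragraph{Local parametrix at $0$.}
Write $Z(s) = \diag(1, s, s^2)$, so that $\Omega(s^3 \xi) = Z(s) \Omega(\xi)$ for $s > 0$. Let
\begin{equation}
  \lambda = \varepsilon^{-1/(m + 2)}, \quad r = \varepsilon\lambda, \quad \mathcal{D}_0 = \{ \lvert \zeta \rvert < r^3 \}, \quad \Par^{(0)}(\zeta) = Z(\varepsilon) \Phi(\zeta/\varepsilon^3).
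\end{equation}
By Theorem \ref{thm:solvable} and Lemma \ref{lem:B}, $\Par^{(0)}$ exists and $\Par^{(0)} B_b^{-1}$ is analytic in $\mathcal{D}_0$. Note that $\lambda \to \infty$, and
\begin{equation} \label{eq:scales}
  r \lambda^m = \lambda^{-1}, \quad r^{-2} n^{-1} = \bigO(\lambda^{-2}).
\end{equation}

\subsection{Final transformation}

Let $\Par$ be $\Par^{(0)}$ in $\mathcal{D}_0$, $\Par^{(b)}$ in $\mathcal{D}_b$, and $\Par^{(\infty)}$ elsewhere. The rescaling announced in the introduction is the first factor in
\begin{equation}
  G = Z(r)^{-1} \Par B_b^{-1}.
\end{equation}
This matrix is analytic off the contour $\Sigma$ formed by $\partial \mathcal{D}_0$, $\partial \mathcal{D}_b$, and the parts of $(b, \infty)$ and of the lens boundaries outside the two discs. Orient $\Sigma$ in any way.

\begin{lemma} \label{lem:jump}
  The matrix $J = G_- G_+^{-1}$ is $I + \bigO(\lambda^{-1})$ uniformly on $\Sigma$.
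\end{lemma}

\begin{proof}
  Write $\zeta = \varepsilon^3 \xi$. On $\partial \mathcal{D}_0$ we have $\lvert \xi \rvert = \lambda^3$, and $3^{-1/2} \Omega(\zeta/r^3)$ is unitary. The asymptotics of $\Phi$, and \eqref{eq:Lambda_0}, \eqref{eq:N}, \eqref{eq:scales}, give
  \begin{align*}
    Z(r)^{-1} \Par^{(0)} = {}& Z(\lambda)^{-1} (I + \bigO(\lambda^{-3})) Z(\lambda) \, \Omega(\zeta/r^3) e^{-\Theta(\xi)}, \\
    Z(r)^{-1} \Par^{(\infty)} = {}& \Omega(\zeta/r^3) (I + \bigO(\lambda^{-1})) e^{-\Theta(\xi)}.
  \end{align*}
  Conjugation by $Z(\lambda)$ costs at most a factor $\lambda^2$, so $J = I + \bigO(\lambda^{-1})$ on $\partial \mathcal{D}_0$.

  On the rest of $\Sigma$ we write $J = \hat{N} (I + X) \hat{N}^{-1}$, where $\hat{N} = Z(r)^{-1} N_+$. By \eqref{eq:N},
  \begin{equation} \label{eq:cond}
    \lVert \hat{N} \rVert \lVert \hat{N}^{-1} \rVert \leq C_0 r^{-2} \lvert \zeta \rvert^{2/3} (1 + \lvert \zeta \rvert)^{C_0}.
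  \end{equation}
  On $\partial \mathcal{D}_b$ we have $X = \bigO(n^{-1})$ by \eqref{eq:match_b}, so $J - I = \bigO(\lambda^{-2})$ by \eqref{eq:scales}.

  Off the circles, $X$ is a bounded constant times $e^{n(\Lambda_i - \Lambda_j)} E_{ij}$. Here $(i, j)$ is $(1, 0)$ on $(b, \infty)$, $(0, 1)$ on the boundary of the right lens, and $(2, 1)$ on that of the left lens. Fix $r_0$ so small that on the rays the error in \eqref{eq:Lambda_0} is dominated by \eqref{eq:theta_ineq}. Then for $r^3 \leq \lvert \zeta \rvert \leq r_0$,
  \begin{equation*}
    \lVert J - I \rVert \leq C_0 \lvert \xi \rvert^{2/3} e^{-c_0 \lvert \xi \rvert^{m/3}}, \quad \lvert \xi \rvert \geq \lambda^3.
  \end{equation*}
  For $\lvert \zeta \rvert \geq r_0$ we have $\Re(\Lambda_i - \Lambda_j) \leq -c_0 \lvert \zeta \rvert^{1/2}$. Near infinity this follows from \eqref{eq:Lambda_infty}. On the remaining compact set it follows from Lemma \ref{lem:signs} and continuity in $(\kappa, \delta)$. By \eqref{eq:cond}, $J - I = \bigO(e^{-c_0 n})$ there.
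\end{proof}

By \eqref{eq:Lambda_infty}, $J - I$ decays faster than any power in a sector around each unbounded ray of $\Sigma$. So Lemma \ref{lem:small} of Appendix \ref{app:small} applies with $\varrho = r^3$. It gives a matrix $R$, bounded at infinity, such that $RG$ is entire. Therefore
\begin{equation} \label{eq:S}
  S = R \, Z(r)^{-1} \Par
\end{equation}
solves RH problem \ref{RHP:S}, and
\begin{equation} \label{eq:R}
  R(\zeta) = I + \bigO(\lambda^{-1}), \quad \lvert \zeta \rvert \leq r^3/2.
\end{equation}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

Both sides of \eqref{eq:main_1} are even in each variable, so let $\xi, \eta$ lie in a compact subset of $(0, \infty)$. For $\lvert \zeta \rvert \leq r^3/2$, the solution \eqref{eq:S} equals $R(\zeta) Z(\lambda)^{-1} \Phi(\zeta/\varepsilon^3)$, which is invertible. So Proposition \ref{prop:kernel} applies with $z = \varepsilon^{3/2} \xi$ and $z_0 = \varepsilon^{3/2} \eta$. It gives
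\begin{equation*}
  d_n \Khat^{W, \gamma}_n(d_n \xi, d_n \eta) = 2\xi \, e^{n(U(\varepsilon^3 \eta^2) - U(\varepsilon^3 \xi^2))} \frac{e^{2\alpha\pi i/3}}{2\pi i(\xi^2 - \eta^2)} \left( \tilde{\Phi}(\eta^2)^{-1} T \, \tilde{\Phi}(\xi^2) \right)_{01},
\end{equation*}
where $T = Z(\lambda) R(\varepsilon^3 \eta^2)^{-1} R(\varepsilon^3 \xi^2) Z(\lambda)^{-1}$. By \eqref{eq:R} and Cauchy's estimate, $R' = \bigO(\lambda^{-1} r^{-3})$ for $\lvert \zeta \rvert \leq r^3/4$. Hence
\begin{equation*}
  T = I + \bigO \left( \lambda^2 \cdot \lambda^{-1} r^{-3} \varepsilon^3 \lvert \xi^2 - \eta^2 \rvert \right) = I + \bigO \left( \lambda^{-2} \lvert \xi^2 - \eta^2 \rvert \right).
\end{equation*}
In the Pearcey regime, $n\varepsilon^3 = \bigO(n^{-1/2})$. In the multi-critical regime, $n\varepsilon^3 = n^{1/4} + \bigO(n^{-1/4})$ and $\frac{1}{3} - tc^2 = -\frac{2}{3} + \bigO(n^{-1/2})$. In both cases $nU(\varepsilon^3 \xi^2) = -\nu_n \xi^2 + \bigO(n^{-1/4})$.

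Comparing with \eqref{eq:limit_kernel}, we obtain \eqref{eq:main_1}, uniformly up to and including the diagonal. The error is $\bigO(\lambda^{-2})$, which is $\bigO(n^{-1/4})$ for $m = 2$ and $\bigO(n^{-1/12})$ for $m = 4$. Finally, use this result with $(\gamma, \alpha)$ replaced by $(1, \alpha)$ and by $(-1, \alpha + 1)$ in \eqref{eq:ext}. This gives \eqref{eq:main_2}. \qed

\section{Proof of Theorem \ref{thm:solvable}} \label{sec:solvable}

In this section the parameters are as in Theorem \ref{thm:solvable}, and $z = \xi^{1/2}$.

\subsection{Vanishing lemma}

\begin{lemma} \label{lem:vanishing}
  Let $k \geq 1$ be an integer. There is no entire row vector $h$ such that $\varphi = h B_{\infty}$ satisfies, uniformly as $\xi \to \infty$,
  \begin{equation} \label{eq:decay}
    \varphi_j(\xi) = \mu_j^{-k} (1 + o(1)) e^{-\theta(\mu_j)}, \quad j = 0, 1, 2.
  \end{equation}
\end{lemma}

\begin{proof}
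  Suppose that $h$ exists. By \eqref{eq:B_props}, $\overline{\varphi(\bar{\xi})}$ has the same form and the same asymptotics as $\varphi$. Averaging the two, we may assume that $ih_0$, $h_1$, $h_2$ are real on $\R$. Let $Q, f, g$ be as in \eqref{eq:row}. On $\R_+$, the functions $f$ and $g$ are real and $\Im(iQ_+) = \xi^{\beta} f/2$. On $\R_-$, the function $iQ$ is real and $f = \bar{g} + \gamma g$. Define
  \begin{equation*}
    \Gamma = i z Q f g \quad \text{in } \C_+, \qquad \psi =
    \begin{cases}
      g & \text{on } \R_+, \\
      iQ & \text{on } \R_-.
    \end{cases}
  \end{equation*}
  The boundary values of $\Gamma$ satisfy
  \begin{equation} \label{eq:Im}
    \Im \Gamma = \psi \times
    \begin{cases}
      \frac{1}{2} \xi^{\alpha/2} f^2 & \text{on } \R_+, \\
      \lvert z \rvert (\lvert g \rvert^2 + \gamma \Re g^2) & \text{on } \R_-.
    \end{cases}
  \end{equation}
  The second factor is nonnegative because $\lvert \gamma \rvert \leq 1$.

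  We have $\varphi_2 = \xi^{\alpha/6} \psi$ on $\R_+$, and $\varphi_0 = \lvert \xi \rvert^{1/2 - \alpha/3} \psi$ on $\R_-$ by \eqref{eq:left_lens}. So by \eqref{eq:decay}, $\psi$ is positive near $+\infty$ and has the sign $(-1)^k$ near $-\infty$. It is real analytic on $\R \setminus \{ 0 \}$. On each side of $0$ it has a convergent expansion in powers of $\lvert \xi \rvert$, possibly multiplied by $\log \lvert \xi \rvert$, and the leading term fixes its sign there. Thus $\psi$ has a finite number $l$ of sign changes, counting a possible one at $0$, and $k + l$ is even. In particular $k + l \geq 2$.

  Let $\Pi$ be the monic polynomial of degree $l$ that vanishes at these points. Then $\Gamma/\Pi$ is analytic in $\C_+$ and continuous up to $\R \setminus \{ 0 \}$. By \eqref{eq:Im}, its imaginary part on $\R$ is nonnegative. It is not identically zero, since $f, g \not\equiv 0$ by \eqref{eq:decay}. We obtain a contradiction by showing that $\int_{\R} \Gamma/\Pi \, d\xi = 0$. By Cauchy's theorem, two bounds suffice.

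  \emph{At infinity, $\Gamma/\Pi = \bigO(\xi^{-2})$.} We have $\lvert \Gamma \rvert = \lvert \varphi_0 \varphi_2 \rvert \lvert \xi^{\alpha/6} f \rvert$. Also $\lvert \xi^{\alpha/6} f \rvert \leq \lvert \varphi_1 \rvert + \lvert \varphi_j \rvert$, where $j = 0$ in the right half-plane and $j = 2$ in the left one. By \eqref{eq:theta_ineq} this is $\bigO(\xi^{-k/3} e^{-\theta(\mu_1)})$. Since $\Theta$ has trace zero, $\Gamma/\Pi = \bigO(\xi^{-k - l})$.

  \emph{At the origin, $\Gamma/\Pi = \bigO(\lvert \xi \rvert^{-1 + c_0})$.} By \eqref{eq:Q},
  \begin{equation*}
    \Gamma = \bigO \left( (\lvert \xi \rvert^{1/2} + \lvert \xi \rvert^{\alpha/2}) \lvert f \rvert \log \lvert \xi \rvert \right).
  \end{equation*}
  This gives the bound if $\Pi(0) \neq 0$, if $\alpha > 0$, or if $f(0) = 0$, in which case $f = \bigO(z)$. One of these always holds. For if $\alpha \leq 0$ and $f(0) = (1 + \gamma) g(0) \neq 0$, then $-1 < \beta < 0$, and \eqref{eq:row} gives
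  \begin{equation*}
    iQ(\xi) \sim -\frac{f(0) \lvert \xi \rvert^{\beta}}{2 \sin \pi\beta}, \quad \xi \to 0^-.
  \end{equation*}
  This has the sign of $g(0)$, so $\psi$ does not change sign at $0$, and $\Pi(0) \neq 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:solvable}}

We use Birkhoff's factorization theorem \cite{Birkhoff}, \cite{Grothendieck} in the following form. \emph{If a square matrix $T(\xi)$ is analytic and invertible for all large finite $\xi$, then $H_{\infty} T = \diag(\xi^{k_j}) H$, where the $k_j$ are integers, $H$ is entire and everywhere invertible, and $H_{\infty}$ is analytic and invertible at $\infty$.}

The matrix $G = \Omega e^{-\Theta} B_{\infty}^{-1}$ has jumps only on the four non-real rays. There
\begin{equation*}
  J = G_- G_+^{-1} = \Omega e^{-\Theta} J_{\Phi} e^{\Theta} \Omega^{-1}.
\end{equation*}
By \eqref{eq:theta_ineq}, $J - I$ decays faster than any power in a sector around each ray. Apply Lemma \ref{lem:small} to the parts of the rays in $\lvert \xi \rvert \geq \varrho$, with $\varrho$ large. We obtain $R = R(\infty) + \bigO(\xi^{-1})$, with $R(\infty)$ invertible, such that $T = RG$ is analytic for $\lvert \xi \rvert > \varrho$. By \eqref{eq:B_props} and $\lvert \det \Omega \rvert = 3\sqrt{3} \lvert \xi \rvert$, the function $\lvert \det T \rvert$ has a nonzero limit at infinity. So Birkhoff's theorem applies, and gives
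\begin{equation} \label{eq:Birkhoff}
  H B_{\infty} = \diag(\xi^{-k_0}, \xi^{-k_1}, \xi^{-k_2}) (T_0 + \bigO(\xi^{-1})) \Omega e^{-\Theta},
\end{equation}
where $T_0 = H_{\infty}(\infty) R(\infty)$ is invertible. The entire function $\det H$ has no zeros and is comparable to $\lvert \xi \rvert^{-(k_0 + k_1 + k_2)}$ at infinity. So it is constant, and $k_0 + k_1 + k_2 = 0$.

Suppose that $k_i \geq 1$ for some $i$, and let $l \in \{ 0, 1, 2 \}$ be the largest index with $(T_0)_{il} \neq 0$. Then row $i$ of \eqref{eq:Birkhoff}, divided by $(T_0)_{il}$, satisfies \eqref{eq:decay} with $k = 3k_i - l \geq 1$. This contradicts Lemma \ref{lem:vanishing}. Hence all $k_i$ vanish, and by Lemma \ref{lem:B}, $\Phi = T_0^{-1} H B_{\infty}$ solves RH problem \ref{RHP:model}. It is invertible away from $0$. If $\Phi_1$ is another solution, then $\Phi_1 \Phi^{-1}$ is entire and tends to $I$, so $\Phi_1 = \Phi$. \qed

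\appendix

\section{The Airy parametrix} \label{app:Airy}

This is the usual construction \cite[Section 7.6]{Deift}, with the columns in our order. For $x \in \C_{\pm}$, let $y(x) = \mp \omega^{\mp 1} \Ai(\omega^{\mp 1} x)$, and put
\begin{equation}
  \Psi(x) = \left[ 2\sqrt{\pi}
  \begin{pmatrix}
    y(x) & \Ai(x) \\ y'(x) & \Ai'(x)
  \end{pmatrix} \right]
  \oplus 1, \quad \Psi_{\infty}(x) =
  \begin{pmatrix}
    i x^{-1/4} & x^{-1/4} \\ i x^{1/4} & -x^{1/4}
  \end{pmatrix}
  \oplus 1.
\end{equation}
Orient $\R$ from left to right. The identity $\Ai(x) + \omega \Ai(\omega x) + \omega^2 \Ai(\omega^2 x) = 0$ gives $\Psi_+ = \Psi_- (I + E_{10})$ on $\R$. The matrix $\Psi_{\infty}$ has the jump $E_{10} - E_{01} + E_{22}$ on $\R_-$. The asymptotics of $\Ai$ in $\lvert \arg x \rvert < \pi$ give, as $x \to \infty$,
\begin{equation} \label{eq:Airy}
  \Psi(x) L = \Psi_{\infty}(x) (I + \bigO(x^{-3/2})) \exp \left( \tfrac{2}{3} x^{3/2} \diag(1, -1, 0) \right).
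\end{equation}
This holds with $L = I$ for $\lvert \arg x \rvert \leq 2\pi/3$, and with $L = I \mp E_{01}$ for $5\pi/12 \leq \pm \arg x \leq \pi$.

\section{The small norm theorem} \label{app:small}

The following is the standard small norm theorem \cite[Section 7.5]{Deift}, normalized at the origin. With this normalization only the supremum of $J - I$ is needed.

\begin{lemma} \label{lem:small}
  Let $\varrho > 0$, and let $\Sigma \subset \{ \lvert \zeta \rvert \geq \varrho \}$ be a finite union of oriented arcs of at most three lines through $0$ and at most three circles. Let the $3 \times 3$ matrix $J$ be analytic on each closed arc. Suppose that near $\infty$ it extends analytically to a sector around each unbounded arc, with $J - I = \bigO(\zeta^{-2})$ there. If $\epsilon = \sup_{\Sigma} \lVert J - I \rVert$ is less than an absolute constant, there is a matrix $R$, analytic off $\Sigma$, with the following properties.
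  \begin{enumerate}
  \item $R_+ = R_- J$. If, in an open set, $G$ is analytic off $\Sigma$, extends analytically from each side to the closed arcs, and satisfies $J = G_- G_+^{-1}$, then $RG$ is analytic in that set.
  \item $R(\zeta) = I + \bigO(\epsilon)$ for $\lvert \zeta \rvert \leq \varrho/2$, with an absolute constant.
  \item $R(\zeta) = R(\infty) + \bigO(\zeta^{-1})$ uniformly as $\zeta \to \infty$, and $\lVert R(\infty) - I \rVert$ is at most an absolute constant times $\sup_{\Sigma} \lvert \zeta/\varrho \rvert \lVert J - I \rVert$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Work in the variable $x = \varrho/\zeta$. The contour becomes a subset $\Sigma'$ of the closed unit disc that lies on at most six lines and circles. Its length in any disc is at most an absolute constant times the radius. By David's theorem \cite{David}, the boundary Cauchy operators are therefore bounded on $L^2(\Sigma')$ by an absolute constant. For small $\epsilon$, a Neumann series gives a solution of $R_+ = R_- J$ of the form
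  \begin{equation*}
    R = I + \frac{1}{2\pi i} \int_{\Sigma'} \frac{R_-(s) (J(s) - I)}{s - x} ds, \quad \lVert R_- \rVert_{L^2(\Sigma')} = \bigO(1).
  \end{equation*}
  The product $RG$ is locally in the Smirnov class $E^2$ and has no jump, so it is analytic by Morera's theorem. The Cauchy-Schwarz inequality gives the bound for $\lvert x \rvert \geq 2$. It also gives the bound for $R(\infty)$, which we define by putting $x = 0$ in the integral.

  For the remaining estimate, let $x$ be small, and consider the disc with centre $x$ and radius $c_0 \lvert x \rvert$. The area mean of $\lvert s - \cdot \rvert^{-1}$ over this disc is $\bigO(\lvert s \rvert^{-1})$, and $J(s) - I = \bigO(s^2)$. So the area mean of $\lVert R - R(\infty) \rVert$ is $\bigO(x)$. If the disc meets $\Sigma'$, then $R$ becomes analytic in it after multiplication on one side of $\Sigma'$ by $J^{\pm 1} = I + \bigO(x^2)$. The mean value property now gives $R = R(\infty) + \bigO(x)$ at the centre.
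\end{proof}

\end{document}
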